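\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\subjclass[2020]{11M41, 11M26, 30E10, 30K10}
\title{The zeros and poles of universal Helson zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Helson zeta function is the meromorphic continuation of a Dirichlet series with completely multiplicative unimodular coefficients. We determine which signed multisets in the strip $1/2<\Real s<1$ are the zeros and poles in $\Real s>1/2$ of a Helson zeta function that is universal in Voronin's sense. It is necessary and sufficient that each compact subset of the strip miss the multiset under a set of vertical shifts of positive lower density. We also characterize the multisets for which the Euler product can be made to converge in density throughout $\Real s>1/2$, so that the function has the same limiting distribution there as $\zeta(s)$. The Bohr--Landau condition $N(\sigma,T)=o(T)$ suffices for this, and a corresponding result holds for functions with a pole at $s=1$. These results are unconditional and strengthen the three universality theorems of Seip. Finally, we show that Seip's mean square criterion for universality cannot cover all multisets obeying the density hypothesis.
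\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
This paper is concerned with how much Voronin's universality theorem \cite{Vo} says about the zeros of an Euler product. Given a completely multiplicative function $\chi$ of modulus one, we put
\[ \zeta_\chi(s):=\sum_{n=1}^\infty \chi(n)n^{-s}=\prod_p \frac1{1-\chi(p)p^{-s}}, \qquad P_y\zeta_\chi(s):=\prod_{p\le y}\frac1{1-\chi(p)p^{-s}}, \]
where $s=\sigma+it$. Following Seip \cite{Se}, we call $\zeta_\chi(s)$ a Helson zeta function, and we write $\sigma(\chi)\le 1/2$ if it continues meromorphically from $\sigma>1$ to $\C_{1/2}:=\{s:\sigma>1/2\}$. The name refers to Helson's theorem \cite{He} that the \emph{random Euler product}, in which the $\chi(p)$ are independent and uniformly distributed on the unit circle, is almost surely analytic and zero-free in $\C_{1/2}$.

Let $\Omega$ be the strip $1/2<\sigma<1$ and $H^*(\Omega)$ the set of zero-free analytic functions on $\Omega$. We denote lower density, upper density, and density by $\underline d$, $\overline d$, and $d$, for sets of positive reals as well as for sets of positive integers. A meromorphic function $h(s)$ on $\Omega$ is \emph{universal for $H^*(\Omega)$} if
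\[ \underline d\Big(\Big\{\tau>0:\ \max_{s\in K}|h(s+i\tau)-f(s)|<\eps\Big\}\Big)>0 \]
for all $f$ in $H^*(\Omega)$, compact $K\subset\Omega$, and $\eps>0$. Recurrence is described by the sets
\begin{equation}\label{eq:rec}
\Big\{\tau>0:\ \max_{s\in K}\frac{|h(s+i\tau)-h(s)|}{(1+|h(s+i\tau)|)(1+|h(s)|)}<\eps\Big\},
\end{equation}
with $K$ and $\eps$ as before. We call $h(s)$ \emph{strongly recurrent} if all these sets have positive upper density, and \emph{wandering} if one of them is bounded. Bagchi \cite{Ba} proved that a Dirichlet $L$-function is always universal, and that it is strongly recurrent precisely when it has no zeros in $\C_{1/2}$.

A \emph{signed multiset} $\cZ$ is a set of points $\rho=\beta+i\gamma$ carrying nonzero integer multiplicities $m_\cZ(\rho)$; we set $m_\cZ(s):=0$ elsewhere, and we add signed multisets by adding multiplicities. We write $Z(h)$ for the signed multiset of zeros and poles of $h(s)$ in $\C_{1/2}$, with poles counted negatively, and $N_\cZ(\sigma,T)$ for the sum of $|m_\cZ(\rho)|$ over $\beta>\sigma$, $|\gamma|\le T$. Our point of departure is the main theorem of \cite{Se}.

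\begin{theoremA}[Seip]
Let $\cZ$ be a nonempty signed multiset, locally finite in $\C_{1/2}$, such that
\begin{itemize}
\item[(a)] $\cZ$ lies in a strip $1/2<\Real s\le\alpha$ with $\alpha<59/80$;
\item[(b)] $N_\cZ(\sigma,T+1)-N_\cZ(\sigma,T)=O(T^\eps)$ for all $\sigma>1/2$ and $\eps>0$;
\item[(c)] $N_\cZ(\sigma,T)=O\big(T^{(\alpha-\sigma)/(\alpha+\sigma-1)}\big)$.
\end{itemize}
Then some $\zeta_\chi(s)$ with $\sigma(\chi)\le1/2$ and $Z(\zeta_\chi)=\cZ$ is universal for $H^*(\Omega)$ and not strongly recurrent.
\end{theoremA}

The constant $59/80$ reflects what is known about gaps between primes, and it becomes $3/4$ on the Riemann hypothesis. Assuming a form of Cram\'er's conjecture, Seip also treated very sparse multisets that approach the $1$-line slowly \cite[Thm.~1.2]{Se}. He raised the problem of bringing (c) into agreement with the density hypothesis.

If universality is not required, then much more is known. Bochkov and Romanov \cite{BR} prescribed arbitrary zeros and poles in $21/40<\sigma<1$, and Bochkov \cite{Bo} did so with $\chi$ taking three values. Andersson \cite[Thm.~5]{An} reached the whole half-plane $\sigma<1$. In the same paper he announced, without a precise statement or a proof, that universality can be obtained under weaker conditions than Seip's, with neither a density hypothesis of the usual kind nor bounded mean squares. We are not aware that this work has appeared.

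\subsection{Statement of main results}
The decisive quantity turns out to be the room that $\cZ$ leaves free. For a compact set $K$, we put
\[ G_\cZ(K):=\{\tau>0:\ (K+i\tau)\cap\cZ=\emptyset\}. \]

\begin{theorem}\label{thm:main}
Let $\cZ$ be a signed multiset in $\Omega$ that is locally finite in $\C_{1/2}$. There is a Helson zeta function with $\sigma(\chi)\le1/2$ and $Z(\zeta_\chi)=\cZ$ that is universal for $H^*(\Omega)$ if and only if
\begin{equation}\label{eq:gap}
\underline d\big(G_\cZ(K)\big)>0\quad\text{for every compact } K\subset\Omega.
\end{equation}
If \eqref{eq:gap} holds and $\cZ$ is nonempty, then this function can be chosen to be wandering, and hence not strongly recurrent.
\end{theorem}

In particular, we may replace (a) in Theorem~A by $\cZ\subset\Omega$, delete (b), and replace (c) by the Bohr--Landau condition
\begin{equation}\label{eq:BL}
N_\cZ(\sigma,T)=o(T)\quad\text{for every }\sigma>1/2.
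\end{equation}
This also makes \cite[Thm.~1.2]{Se} unconditional. We cannot replace $o(T)$ by $\eps T$, since \eqref{eq:gap} fails for every arithmetic progression $\{3/4+iLn:n\ge1\}$, $L>0$. On the other hand, \eqref{eq:gap} holds whenever the ordinates of $\cZ$ avoid the intervals $[4^k,2\cdot4^k]$, however fast $N_\cZ(\sigma,T)$ grows.

Theorem~\ref{thm:main} concerns only the behaviour of $\zeta_\chi(s)$ to the left of the $1$-line, and the approximations in its proof are put in by hand. The universality of $\zeta(s)$ has a more intrinsic cause, namely that its own Euler product represents it at most heights. We say that the Euler product of $\zeta_\chi(s)$ \emph{converges in density} if $\sigma(\chi)\le 1/2$ and
\begin{equation}\label{eq:dens}
\lim_{y\to\infty}\overline d\Big(\Big\{\tau>0:\ \max_{s\in K}\Big|\frac{\zeta_\chi(s+i\tau)}{P_y\zeta_\chi(s+i\tau)}-1\Big|>\eps\Big\}\Big)=0
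\end{equation}
for every $\eps>0$ and every compact $K\subset\C_{1/2}$. Note that $K$ may cross the $1$-line. Our second theorem identifies the zeros and poles that are compatible with this stronger property.

\begin{theorem}\label{thm:dens}
Let $\cZ$ be a signed multiset in $\Omega$ that is locally finite in $\C_{1/2}$. There is a Helson zeta function with $Z(\zeta_\chi)=\cZ$ whose Euler product converges in density if and only if
\begin{equation}\label{eq:one}
d\big(G_\cZ(K)\big)=1\quad\text{for every compact } K\subset\C_{1/2}.
\end{equation}
Moreover, whenever the Euler product of a Helson zeta function converges in density,
\begin{itemize}
\item[(i)] the function $s\mapsto\zeta_\chi(s+i\tau)$ on $\C_{1/2}$, with $\tau$ uniformly distributed on $[0,T]$, converges in law to the random Euler product as $T\to\infty$;
\item[(ii)] $\zeta_\chi(s)$ is universal for $H^*(\Omega)$;
\item[(iii)] $\zeta_\chi(s)$ is not strongly recurrent if it has a zero or a pole in $\Omega$.
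\end{itemize}
\end{theorem}

The topology in (i) is that of locally uniform convergence in the spherical metric. The new part of the theorem is the existence assertion; (i)--(iii) follow by Bagchi's arguments. As \eqref{eq:BL} implies \eqref{eq:one}, every $\cZ\subset\Omega$ satisfying the Bohr--Landau condition belongs to an Euler product with the same limiting distribution in $\C_{1/2}$ as $\zeta(s)$.

The same method applies to functions that share the pole of $\zeta(s)$.

\begin{theorem}\label{thm:pole}
Let $1/2<\nu<1$, and let $\cZ$ be a locally finite signed multiset in $\C_{1/2}$ such that $m_\cZ(\nu)>0$ and all other points of $\cZ$ have real part less than $\nu$. There is a Helson zeta function with $Z(\zeta_\chi)=Z(\zeta)+\cZ$ whose Euler product converges in density if and only if \eqref{eq:one} holds. Such a function is universal for $H^*(\Omega)$ and not strongly recurrent.
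\end{theorem}

In \cite[Thm.~1.3]{Se}, such functions were obtained for $\nu\le 59/80$ under (b) and (c). The hypothesis involving $\nu$ is close to necessary. Indeed, suppose that $Z(\zeta_\chi)=Z(\zeta)+\cZ$, with $\cZ$ nonempty and symmetric about the real axis. Then $\sum\Lambda(n)(1-\Real\chi(n))n^{-s}$ has residue $m_\cZ(s)$ at each point of $\C_{1/2}$, and Landau's theorem on Dirichlet series with nonnegative coefficients yields a real $\nu$ with $m_\cZ(\nu)>0$ and $\cZ\subset\{\sigma\le\nu\}$. For universality alone, we claim only the sufficiency of \eqref{eq:one} in this setting.

Theorem~A was deduced from a criterion \cite[Thm.~3.2]{Se} which requires, among other things, that
\begin{equation}\label{eq:ms}
\int_{\sigma_0}^3\int_{-T}^T\big(\log|\zeta_\chi(\sigma+it)|\big)^2\,dt\,d\sigma=O(T)\quad\text{for every }\sigma_0>1/2.
\end{equation}
As $\alpha\to1$, the exponent in (c) tends to $(1-\sigma)/\sigma$, which is smaller than the exponent $2(1-\sigma)$ of the density hypothesis. Our last theorem shows that no construction satisfying \eqref{eq:ms} can pass this limit.

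\begin{theorem}\label{thm:ms}
Let $1/2<\beta<1$ and $(1-\beta)/\beta<\kappa<1$. There is a set $\cZ\subset\beta+i\mathbb N$, with all multiplicities equal to $1$ and $N_\cZ(1/2,T)=O(T^\kappa)$, such that \eqref{eq:ms} fails for every Helson zeta function with $\sigma(\chi)\le1/2$ and $Z(\zeta_\chi)=\cZ$.
\end{theorem}

\subsection{Outline of the paper}
As in \cite{Se,BR,An}, we start from a Mellin transform $Q(s)=\int q(x)x^{-s}dx$ with a desired singularity and pass to a sum over the primes. Those papers do this by means of primes in short intervals, whereas we use the explicit formula. The series $\sum q(p)(\log p)p^{-s}$ reproduces $Q(s)$, together with an unwanted translate $-Q(s+1-\varrho)$ for each zero $\varrho$ of $\zeta(s)$ in $\C_{1/2}$. Cancelling these translates creates new ones. In Section~\ref{sec:zeta}, we show that finitely many cancellations can be arranged so that the harmful translates left over are arbitrarily high up and uniformly sparse. This gives the basic building block, Lemma~\ref{lem:block} of Section~\ref{sec:series}.

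Section~\ref{sec:prelim} contains three auxiliary results. Theorems~\ref{thm:main}, \ref{thm:dens}, and~\ref{thm:pole} are proved by a common induction in Section~\ref{sec:proof}, and Theorem~\ref{thm:ms} is proved in Section~\ref{sec:ms}.

\section{The zeros of $\zeta(s)$ to the right of the critical line}\label{sec:zeta}

Whenever a number $\sigma_0$ in $(1/2,1)$ is given, we set $\sigma_1:=(1/2+\sigma_0)/2$. The letter $\varrho$ runs through the zeros of $\zeta(s)$ in $\C_{1/2}$, with multiplicity. By Ingham's theorem \cite[Thm.~9.19(B)]{Ti},
\begin{equation}\label{eq:ingham}
\#\{\varrho:\Real\varrho>\sigma,\ |\Imag\varrho|\le T\}\ll T^{3(1-\sigma)/(2-\sigma)}(\log T)^5
\end{equation}
uniformly for $1/2\le\sigma\le1$. This is $o(T)$ for each $\sigma>1/2$. It also shows that $O(e^{3k}(\log T)^5)$ zeros with $|\Imag\varrho|\le T$ satisfy $k\le(1-\Real\varrho)\log T<k+1$. By Littlewood's zero-free region \cite[Thm.~5.17]{Ti}, there is a $c>0$ such that no such zeros exist when $k\le c\log\log T$ and $T$ is large. Summing over $k$, we find an absolute constant $A>0$ such that
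\begin{equation}\label{eq:hoh}
\sum_{|\Imag\varrho|\le T}T^{-A(1-\Real\varrho)}\le\frac12\quad\text{for all large }T.
\end{equation}
This is the estimate behind Hoheisel's theorem on primes in short intervals \cite{Ho}.

We call a multiset in $\C$ \emph{$\eta$-thin} if, for \emph{every} $T>0$, it has at most $\eta T$ points with $|\Imag s|\le T$, counted with multiplicity. It then has no points with $|\Imag s|<1/\eta$. A set $E$ of integers is called $\eta$-thin if $iE$ is. The following facts are immediate.
\begin{itemize}
\item The sum of an $\eta$-thin and an $\eta'$-thin multiset is $(\eta+\eta')$-thin.
\item The translate of an $\eta$-thin multiset by $\omega$ is $2\eta$-thin if $2\eta|\Imag\omega|\le1$.
\item A multiset with $o(T)$ points in $|\Imag s|\le T$ becomes $\eta$-thin when a suitable finite part is removed.
\end{itemize}
We write $\cW*\cN$ for the multiset of all sums $\omega+\lambda$ with $\omega$ in $\cW$ and $\lambda$ in $\cN$.

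\begin{lemma}\label{lem:inverse}
Let $1/2<\sigma_0<1$, and let $\cN$ be the multiset of numbers $1-\varrho$ with $\Real\varrho>\sigma_0$. For every $\eta>0$, there are multisets $\cW,\cM,\cY$, contained in some strip $0\le\Real s\le C$, such that
\begin{equation}\label{eq:inverse}
\cW-\cW*\cN=\{0\}-\cM-\cY,
\end{equation}
where $\cW$ and $\cY$ are finite, $\cM$ is $\eta$-thin, and $\cY$ lies in $\Real s\ge1/2$.
\end{lemma}

\begin{proof}
Let $S(u)$ be the assertion of the lemma, for all $\eta>0$, with $\Real s\ge u$ in place of $\Real s\ge1/2$. We first prove $S(u_0)$ for $u_0:=1/(4A)$.

Let $V$ be large, and let $B$ be the box $0\le\Real s<u_0$, $|\Imag s|\le V$. By a path we mean a finite sequence $\lambda_1,\dots,\lambda_k$ from $\cN$, $k\ge0$, all of whose partial sums lie in $B$. Let $\cW$ be the multiset of the sums $\lambda_1+\dots+\lambda_k$ of all paths. The steps of a path satisfy $|\Imag\lambda_j|\le2V$ and $\sum\Real\lambda_j<u_0$, so \eqref{eq:hoh} gives
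\[ \#\cW\le(2V)^{Au_0}\sum_{k\ge0}\Big(\sum_{\lambda\in\cN,\ |\Imag\lambda|\le2V}(2V)^{-A\Real\lambda}\Big)^k\le2(2V)^{1/4}. \]
Adding a step to a path yields either a nonempty path or a sum outside $B$, and each nonempty path arises exactly once in this way. Hence
\[ \cW*\cN=\cW-\{0\}+\cX, \]
where $\cX$ is the part of $\cW*\cN$ outside $B$.

Let $\cX'$ be the part of $\cX$ in $\Real s<u_0$. It has no points with $|\Imag s|\le V$. If $T\ge V$ and $\omega+\lambda$ is a point of $\cX'$ with $|\Imag(\omega+\lambda)|\le T$, then $\Real\lambda<u_0$ and $|\Imag\lambda|\le2T$. By \eqref{eq:hoh}, there are at most $(2T)^{1/4}/2$ such $\lambda$, and hence at most $(2T)^{1/2}$ such points. Thus $\cX'$ is $\eta/2$-thin if $V$ is large enough, and we fix such a $V$. Since $\cW$ is finite, \eqref{eq:ingham} shows that $\cX-\cX'$ has $o(T)$ points in $|\Imag s|\le T$. It is therefore the sum of an $\eta/2$-thin multiset and a finite multiset $\cY$ in $\Real s\ge u_0$. This proves $S(u_0)$.

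Now assume $S(u)$, and take corresponding multisets $\cW_1,\cM_1,\cY_1$ with $\cM_1$ being $\eta/2$-thin. Since $\cY_1$ is finite, $S(u_0)$ provides $\cW_2,\cM_2,\cY_2$ such that $\cY_1*\cM_2$ is $\eta/2$-thin. For $\cW:=\cW_1+\cY_1*\cW_2$ we get
\[ \cW-\cW*\cN=\{0\}-(\cM_1+\cY_1*\cM_2)-\cY_1*\cY_2, \]
which proves $S(u+u_0)$. After finitely many steps we reach $S(1/2)$.
\end{proof}

We need one more fact about $\zeta(s)$. Put $\zeta^{[y]}(s):=\zeta(s)/P_y\zeta(s)$. The classical mean square theorem for $\log\zeta(s)$, which is the case $\chi=1$ of \cite[Thm.~4.1]{Se}, gives
\begin{equation}\label{eq:logzeta}
\limsup_{T\to\infty}\frac1T\int_{\sigma_1}^3\int_{-T}^T\big(\log|\zeta^{[y]}(\sigma+it)|\big)^2dt\,d\sigma\ll\sum_{p>y}p^{-2\sigma_1},\qquad y\ge1.
\end{equation}
Our error terms will be bounded by the function
\begin{align*}
H_y(t):={}&e^{-|t|}+\sum_{p>y}\frac{\log p}{p^{2\sigma_0}}+\sum_{\Real\varrho>\sigma_1}e^{-|t-\Imag\varrho|}\\
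&+\int_{\sigma_1}^3\int_{-\infty}^\infty e^{-|t-v|}\,\big|\log|\zeta^{[y]}(u+iv)|\big|\,dv\,du.
\end{align*}
Clearly $H_y(t+v)\le e^{|v|}H_y(t)$. By \eqref{eq:ingham}, \eqref{eq:logzeta}, and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:H}
\limsup_{T\to\infty}\frac1T\sum_{|n|\le T}H_y(n)\quad\text{is finite, and tends to $0$ as }y\to\infty.
\end{equation}

\section{Dirichlet series over the primes with prescribed local behaviour}\label{sec:series}

\subsection{Regular sequences}
For a bounded sequence $c=(c(p))$ indexed by the primes and $y\ge1$, we put
\[ D_c^y(s):=\sum_{p>y}c(p)(\log p)p^{-s},\qquad D_c(s):=D_c^1(s), \]
and we keep this notation for meromorphic continuations. For an integer $n$, let
\[ \|f\|_{\sigma_0,n}:=\sup\{|f(\sigma+it)|:\ \sigma_0\le\sigma\le2,\ n\le t\le n+1\}, \]
which is infinite if $f$ has a pole in this rectangle. We say that $c$ is \emph{regular} if $D_c(s)$ is meromorphic in $\C_{1/2}$, all its poles are simple with integer residues, and
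\begin{equation}\label{eq:regular}
\lim_{y\to\infty}\overline d\big(\{n\ge1:\ \|D_c^y\|_{\sigma_0,n}>\eta\}\big)=0
\end{equation}
for all $\sigma_0$ in $(1/2,1)$ and $\eta>0$. The regular sequences form an additive group. Regularity is preserved if we change finitely many terms or multiply $c(p)$ by $p^{-\omega}$ with $\Real\omega\ge0$.

For $f$ analytic in $\C_{1/2}$, the subharmonicity of $|f|^2$ gives
\begin{equation}\label{eq:sub}
\sum_{|n|\le T}\|f\|_{\sigma_0,n}^2\ll_{\sigma_0}\int_{\sigma_1}^3\int_{-T-2}^{T+2}|f(\sigma+it)|^2dt\,d\sigma.
\end{equation}
Together with the mean value theorem for Dirichlet polynomials \cite{MV}, this yields
\begin{equation}\label{eq:mv}
\frac1T\sum_{|n|\le T}\|D_c^y-D_c^z\|_{\sigma_0,n}^2\ll_{\sigma_0}\sum_{p>y}|c(p)|^2(\log p)^2p^{-2\sigma_1},\qquad 1\le y\le z\le T.
\end{equation}

\subsection{An explicit formula}
A \emph{window} with abscissa $\alpha$ is a half-strip
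\[ \Delta=\{s:\ \sigma<\alpha,\ t_1<t<t_2\},\qquad 1/2<\alpha<1, \]
of finite height. For $\delta>0$, we let $\cQ(\Delta,\delta)$ consist of the meromorphic functions $Q(s)$ on $\C$ that have at most one pole, which is simple with integer residue, and satisfy
\begin{equation}\label{eq:Q}
|Q(s)|\le\delta(1+|s|)\big|e^{s^2}\big|,\qquad s\notin\Delta.
\end{equation}
No bound is imposed inside $\Delta$. With such a function we associate
\begin{equation}\label{eq:q}
q(x):=\frac1{2\pi i}\int_{\alpha-i\infty}^{\alpha+i\infty}Q(z)x^{z-1}dz\ll\delta x^{\alpha-1},
\end{equation}
and we also write $q$ for the sequence $(q(p))$.

\begin{lemma}\label{lem:explicit}
Let $Q$ be in $\cQ(\Delta,\delta)$, and let $\sigma_0$ and $\cN$ be as in Lemma~\ref{lem:inverse}. Then
\begin{equation}\label{eq:explicit}
D_q^y(s)=Q(s)-\sum_{\lambda\in\cN}Q(s+\lambda)+r_y(s),
\end{equation}
where $r_y(s)$ is analytic in $\sigma\ge\sigma_0$. For every $C\ge2$, we have $r_y(s)\ll\delta H_y(t)$ in $\sigma_0\le\sigma\le C$, with an implied constant depending only on $\sigma_0$ and $C$.
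\end{lemma}

\begin{proof}
Assume first that $\sigma>1$. Inserting \eqref{eq:q} and substituting $w=s+1-z$, we obtain
\begin{equation}\label{eq:start}
\sum_{p>y}\sum_{j\ge1}\frac{q(p^j)\log p}{p^{js}}=-\frac1{2\pi i}\int_{\Real w=\sigma+1-\alpha}Q(s+1-w)\frac{(\zeta^{[y]})'(w)}{\zeta^{[y]}(w)}\,dw.
\end{equation}
The terms with $j\ge2$ form a function that is analytic in $\C_{1/2}$ and is $O(\delta H_y(t))$ for $\sigma\ge\sigma_0$.

Put $\sigma_2:=(\sigma_0+\sigma_1)/2$, and fix a smooth nondecreasing function $\psi$ that equals $0$ on $(-\infty,\sigma_1]$ and $1$ on $[\sigma_2,\infty)$. We move the line of integration to $\Real w=u$, $\sigma_1<u<\sigma_2$, multiply by $\psi'(u)$, and integrate in $u$. In doing so, we evaluate $Q$ only in $\Real z\ge\alpha$. The shift, for almost every $u$, and the integration are justified by \eqref{eq:Q} and the formula \cite[Thm.~9.6(A)]{Ti}, which expresses $\zeta'(w)/\zeta(w)$ at large heights as a sum of $O(\log|w|)$ simple fractions plus $O(\log|w|)$. With $m_2$ denoting area measure, the right-hand side of \eqref{eq:start} becomes
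\[ Q(s)-\sum_\varrho\psi(\Real\varrho)Q(s+1-\varrho)-\frac1{2\pi}\int_\C\psi'(\Real w)Q(s+1-w)\frac{(\zeta^{[y]})'(w)}{\zeta^{[y]}(w)}\,dm_2(w). \]
Since $f'/f=2\partial_w\log|f|$ in the sense of distributions, the last term, with its sign, equals
\[ \frac1\pi\int_\C\partial_w\big[\psi'(\Real w)Q(s+1-w)\big]\log|\zeta^{[y]}(w)|\,dm_2(w). \]
This is analytic for $\sigma>\sigma_2$. If $\sigma_0\le\sigma\le C$ and $\sigma_1\le\Real w\le\sigma_2$, then the point $s+1-w$ has real part at least $1+\sigma_0-\sigma_2$. By \eqref{eq:Q} and Cauchy's estimate, both $Q$ and $Q'$ are $O(\delta e^{-|t-\Imag w|})$ at this point, so the integral is $O(\delta H_y(t))$.

The zeros with $\Real\varrho>\sigma_0$ give the sum in \eqref{eq:explicit}. For the zeros with $\sigma_1<\Real\varrho\le\sigma_0$, we have $\Real(s+1-\varrho)\ge1$ when $\sigma\ge\sigma_0$. Their contribution is therefore analytic there, and it is $O(\delta H_y(t))$ for $\sigma\le C$.
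\end{proof}

\begin{lemma}\label{lem:reg}
For every $Q$ in $\cQ(\Delta,\delta)$, the sequence $q$ is regular. So is the constant sequence~$1$.
\end{lemma}

\begin{proof}
As $\sigma_0$ is arbitrary, \eqref{eq:explicit} shows that $D_q(s)$ is meromorphic in $\C_{1/2}$ with simple poles and integer residues. Suppose that $\Delta\subset\{|t|<L\}$. By \eqref{eq:ingham}, the integers $n>L+2$ at distance more than $L+2$ from the ordinates of all zeros with $\Real\varrho>\sigma_1$ have density one. For these $n$ and $n\le t\le n+1$, none of the points $s$ and $s+\lambda$ in \eqref{eq:explicit} lies in $\Delta$, whence $\|D_q^y\|_{\sigma_0,n}\ll\delta H_y(n)$. Now \eqref{eq:regular} follows from \eqref{eq:H} and Chebyshev's inequality.

For the same $n$, the function $\log|\zeta^{[y]}(s)|$ is harmonic in $\sigma>\sigma_1$, $|t-n|<2$. Estimating its gradient by its area integral, we get $\|(\zeta^{[y]})'/\zeta^{[y]}\|_{\sigma_0,n}\ll H_y(n)$. After removing the higher prime powers, we have $\|D_1^y\|_{\sigma_0,n}\ll H_y(n)$, and we conclude as before.
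\end{proof}

\subsection{Removal of the unwanted translates}
The point of the next lemma is that $\delta$ is chosen before $Q$, so that the size of $Q$ inside the window plays no role.

\begin{lemma}\label{lem:block}
Let $\Delta$ be a window with abscissa $\alpha$, let $0<\eps<1/2$, and let $x\ge1$. There are $\delta>0$ and an $\eps$-thin set of integers $E$ such that, for every $Q$ in $\cQ(\Delta,\delta)$, there is a regular sequence $b$ with the following properties:
\begin{itemize}
\item[(i)] $b(p)=0$ for $p\le x$, and $|b(p)|\le\eps p^{\alpha-1}$ for all $p$;
\item[(ii)] $\|D_b-Q\|_{1/2+\eps,n}\le\eps$ for every integer $n$ outside $E$.
\end{itemize}
In addition, $|Q(s)|\le\eps$ when $1/2\le\sigma\le2$ and $s\notin\Delta$.
\end{lemma}

\begin{proof}
Set $\sigma_0:=1/2+\eps$, and suppose that $\Delta\subset\{|t|<L\}$. Apply Lemma~\ref{lem:inverse} with $\eta$ so small, in terms of $\eps$ and $L$, that
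\[ E_1:=\{n:\ |n+\Imag\mu|\le L+1\text{ for some }\mu\in\cM\} \]
is $\eps/2$-thin. The implied constants below may depend on $\sigma_0$, $x$, $\cW$, $\cM$, $\cY$, but not on $\delta$ or $Q$. We define $b(p):=0$ for $p\le x$ and
\[ b(p):=q(p)\sum_{\omega\in\cW}p^{-\omega},\qquad p>x. \]
This sequence is regular by Lemma~\ref{lem:reg}. By \eqref{eq:q} and \eqref{eq:Q}, both (i) and the final assertion hold if $\delta$ is small.

Since $D_b(s)=\sum_{\omega\in\cW}D_q^x(s+\omega)$, we infer from \eqref{eq:explicit} and \eqref{eq:inverse} that
\[ D_b(s)-Q(s)=-\sum_{\mu\in\cM+\cY}Q(s+\mu)+\sum_{\omega\in\cW}r_x(s+\omega),\qquad\sigma\ge\sigma_0. \]
If $n\notin E_1$ and $n\le t\le n+1$, then none of the points $s+\mu$ lies in $\Delta$. For $\mu$ in $\cM$ this follows from the definition of $E_1$, and for $\mu$ in $\cY$ it holds because $\Real(s+\mu)>1$. Hence, for $n\notin E_1$,
\[ \|D_b-Q\|_{\sigma_0,n}\le\delta H(n),\qquad H(n):=C'\Big(H_x(n)+\sum_{\mu\in\cM+\cY}e^{-|n+\Imag\mu|}\Big), \]
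with $C'$ independent of $\delta$ and $Q$. By \eqref{eq:H} and the thinness of $\cM$, we have $\sum_{|n|\le T}H(n)\ll T$ for all $T\ge1$. Thus $E_2:=\{n:\delta H(n)>\eps\}$ has $O(\delta T/\eps)$ elements in $[-T,T]$ for all $T\ge1$. If $\delta$ is small, then $E_2$ does not contain $0$ and is $\eps/2$-thin. We take $E:=E_1\cup E_2$.
\end{proof}

\section{Three auxiliary results}\label{sec:prelim}

We first produce the functions $Q(s)$ to which Lemma~\ref{lem:block} will be applied. Arakelyan's theorem \cite[Ch.~IV]{Ga} states that if $Y\subset\C$ is closed and its complement in the Riemann sphere is connected and locally connected at $\infty$, then every function analytic near $Y$ can be approximated uniformly on $Y$ by entire functions. The idea of using this theorem for Helson zeta functions is Andersson's \cite{An}.

\begin{lemma}\label{lem:arak}
Let $\Delta$ be a window, and let $\delta,\eps>0$.
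\begin{itemize}
\item[(i)] Given $\rho$ in $\Delta$ and an integer $m\ne0$, there is a $Q$ in $\cQ(\Delta,\delta)$ with residue $m$ at $\rho$.
\item[(ii)] Let $X\subset\Delta$ be a finite union of pairwise disjoint closed rectangles and points, and let $h$ be analytic near $X$. There is an entire function $F$ such that $-F'$ is in $\cQ(\Delta,\delta)$, $|F-h|\le\eps$ on $X$, and $|F|\le\eps$ on the line $\sigma=2$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), choose an entire $g$ with $|g(s)-me^{-s^2}/(s-\rho)|\le\delta$ on $\C\setminus\Delta$, and set $Q(s):=m/(s-\rho)-e^{s^2}g(s)$.

For (ii), take a window $\Delta'\supset X$ at positive distance from $\C\setminus\Delta$. Arakelyan's theorem applies to $(\C\setminus\Delta')\cup X$, whose complement is a half-strip with finitely many disjoint compact convex sets removed. Given $\delta'>0$, we thus find an entire $g$ with $|g|\le\delta'$ off $\Delta'$ and $|g(s)-e^{-s^2}h(s)|\le\delta'$ on $X$. By Cauchy's estimate, $g'\ll\delta'$ off $\Delta$. Hence $F(s):=e^{s^2}g(s)$ is as required if $\delta'$ is small.
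\end{proof}

We next pass from coefficients in the unit disc to unimodular ones. Random rounding of this kind is a familiar device; compare \cite{DMV}.

\begin{lemma}\label{lem:round}
There is a rule assigning to each sequence $c$ with $|c(p)|\le1$ a unimodular sequence $\chi$ such that
\begin{itemize}
\item[(i)] for each $J$, the values $\chi(p)$ with $p\le2^J$ depend only on the values $c(p)$ with $p\le2^J$;
\item[(ii)] $D_{\chi-c}(s)$ is analytic in $\C_{1/2}$, and $D_{\chi-c}^{2^J}(s)\to0$ as $J\to\infty$, locally uniformly in $\C_{1/2}$ and uniformly in $c$;
\item[(iii)] $\chi-c$ is regular.
\end{itemize}
\end{lemma}

\begin{proof}
We treat each range $2^j<p\le2^{j+1}$, $j\ge0$, separately. Write $c(p)=|c(p)|e^{i\phi_p}$, and let the $\chi(p)$ be independent and equal to $\pm e^{i\phi_p}$ with probabilities $(1\pm|c(p)|)/2$. Then $\chi(p)$ has mean $c(p)$, so
\[ F_j(s):=\sum_{2^j<p\le2^{j+1}}(\chi(p)-c(p))(\log p)p^{-s} \]
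satisfies $\mathbb E|F_j(s)|^2\le(j+1)^22^{j(1-2\sigma)}$ for $\sigma\ge1/2$. We may therefore select an outcome with
\[ \sum_{m\ge1}\frac1{m^22^m}\int_{1/2}^3\int_{-2^m}^{2^m}2^{j(2\sigma-1)}|F_j(\sigma+it)|^2dt\,d\sigma\le10(j+1)^2. \]
These selections define the rule, and (i) holds. By \eqref{eq:sub},
\begin{equation}\label{eq:Fj}
\frac1T\sum_{|n|\le T}\|F_j\|_{\sigma_0,n}^2\ll_{\sigma_0}(\log T)^2(j+1)^22^{-j(2\sigma_1-1)},\qquad T\ge2.
\end{equation}
For fixed $T$, this gives (ii), the half-plane $\sigma\ge2$ being trivial. If instead $2^J\le T<2^{J+1}$, then \eqref{eq:Fj} and Minkowski's inequality show that
\[ \frac1T\sum_{|n|\le T}\big\|D_{\chi-c}^{2^J}\big\|_{\sigma_0,n}^2\ll J^42^{-J(2\sigma_1-1)}. \]
Using \eqref{eq:mv} for the primes in $(y,2^J]$, we obtain
\[ \limsup_{T\to\infty}\frac1T\sum_{|n|\le T}\|D_{\chi-c}^y\|_{\sigma_0,n}^2\ll\sum_{p>y}(\log p)^2p^{-2\sigma_1}, \]
which implies (iii).
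\end{proof}

The last lemma is needed only for Theorem~\ref{thm:main}. When every $N_j$ equals $\mathbb N$, it is the separation lemma used by Bayart and Grivaux \cite{BG} to construct frequently hypercyclic vectors, and we will use it in the same way.

\begin{lemma}\label{lem:select}
Let $N_1,N_2,\dots$ be sets of positive integers of positive lower density. There are subsets $B_j\subset N_j$ of positive lower density such that the intervals $[n-j,n+j]$, with $j\ge1$ and $n$ in $B_j$, are pairwise disjoint and contained in $(1,\infty)$.
\end{lemma}

\begin{proof}
Mark the pairs $(j,n)$ in $\mathbb N\times\mathbb Z$ independently, each with probability $2^{-j}$. Let $U_{j,n}$ be the event that $(j,n)$ is marked while no other pair $(j',n')$ with $|n-n'|\le j+j'$ is marked. Its probability $\pi_j$ does not depend on $n$, and $\pi_j>0$ because $\sum_{j'}(2j+2j'+1)2^{-j'}<\infty$.

If we disregard the pairs with $j'>r$, where $r\ge j$, then $U_{j,n}$ changes by an event of probability $O_j(r2^{-r})$. Two events modified in this way are independent once their indices $n$ differ by more than $2(j+r)$. Hence the covariance of $U_{j,n}$ and $U_{j,n'}$ decays exponentially in $|n-n'|$, and the number of $n\le T$ in $N_j$ for which $U_{j,n}$ occurs has variance $O_j(T)$. By Chebyshev's inequality and the Borel--Cantelli lemma along $T=k^2$, this number is almost surely $\pi_j\#(N_j\cap[1,T])+o(T)$. Fix an outcome for which this holds for every $j$, and let $B_j$ consist of those $n>j+1$ in $N_j$ for which $U_{j,n}$ occurs.
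\end{proof}

\section{Proof of Theorem~\ref{thm:main}, Theorem~\ref{thm:dens}, and Theorem~\ref{thm:pole}}\label{sec:proof}

\subsection{Necessity of the conditions}
If $|\zeta_\chi(s+i\tau)-1|<1/2$ on $K$, then $K+i\tau$ contains no zero or pole of $\zeta_\chi(s)$. Thus universality implies \eqref{eq:gap}. In the same way, \eqref{eq:dens} with $\eps=1/2$ implies that $Z(\zeta_\chi)$ satisfies \eqref{eq:one}. Since $Z(\zeta)$ satisfies \eqref{eq:one} by \eqref{eq:ingham}, this proves the necessity in both Theorem~\ref{thm:dens} and Theorem~\ref{thm:pole}.

\subsection{The common construction}\label{sec:common}
For Theorems~\ref{thm:main} and~\ref{thm:dens}, we set
\[ \nu:=1,\qquad\cT:=\cZ,\qquad c_0(p):=0. \]
For Theorem~\ref{thm:pole}, we keep the given $\nu$ and set
\[ \cT:=Z(\zeta)+\cZ,\qquad c_0(p):=\max\big(0,\,1-m_\cZ(\nu)p^{\nu-1}\big). \]
In either case, $c_0$ is regular by Lemma~\ref{lem:reg}, and $|c_0(p)|\le1-p^{\nu-1}$.

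We call a point $s$ of $\C_{1/2}$ a \emph{defect} of a regular sequence $c$ if the residue of $D_c$ at $s$ differs from $-m_\cT(s)$. The defects form a locally finite set in $\C_{1/2}$. All defects of $c_0$ lie in $\sigma<\nu$. In the case of Theorem~\ref{thm:pole}, this holds because $D_{c_0}(s)$ differs from
\[ -\frac{\zeta'(s)}{\zeta(s)}+m_\cZ(\nu)\frac{\zeta'(s+1-\nu)}{\zeta(s+1-\nu)} \]
by a function analytic in $\C_{1/2}$.

The construction depends on sequences $1=R_0<R_1<\cdots\to\infty$ and $1/2>\eta_1>\eta_2>\cdots\to0$, and on a nonincreasing sequence $\theta_\ell$ in $(0,1]$. They may be chosen arbitrarily, except in Subsection~\ref{sec:mainproof}. Put $K_0:=\emptyset$ and
\[ K_\ell:=\{s:\ 1/2+\eta_\ell\le\sigma\le2,\ |t|\le R_\ell\}. \]
We will add sequences $b_1,b_2,\dots$, called \emph{blocks}, to $c_0$. This is done in stages $\ell=1,2,\dots$, with finitely many blocks in each stage. If the $k$th block belongs to stage $\ell$, then it is obtained from Lemma~\ref{lem:block} with
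\[ \eps_k:=2^{-k}\min\Big(\eta_\ell,\ \frac1{R_\ell+2},\ \frac{\theta_\ell}{20}\Big) \]
and a window $\Delta_k$ that is disjoint from $K_{\ell-1}$ and has abscissa $\alpha_k<\nu$. The parameter $x$ is $1$ unless otherwise specified. We denote the corresponding function and thin set by $Q_k$ and $E_k$. Since $E_k$ contains no integer with $|n|\le R_\ell+1$, we have
\begin{equation}\label{eq:small}
|D_{b_k}-Q_k|\le\eps_k\ \text{ on }K_\ell,\qquad|D_{b_k}|\le2\eps_k\ \text{ on }K_{\ell-1}.
\end{equation}
Moreover, $D_{b_k}(s)$ is analytic in $\sigma>\alpha_k$, so the defects always remain in $\sigma<\nu$.

Suppose that the sum obtained before stage $\ell$ has no defects in $K_{\ell-1}$. We remove its finitely many defects in $K_\ell$ one at a time. Let $\rho=\beta+i\gamma$ be one of them, and let $k$ be the next index. Since $\rho\notin K_{\ell-1}$, we can choose a window disjoint from $K_{\ell-1}$ of the form
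\begin{equation}\label{eq:window}
\Delta_k=\{s:\ \sigma<\alpha_k,\ |t-\gamma|<r_k\},\qquad\beta<\alpha_k<\min(\nu,\beta+\eps_k),\quad0<r_k\le1.
\end{equation}
Lemma~\ref{lem:block} supplies a number $\delta_k$, and Lemma~\ref{lem:arak}(i) then supplies $Q_k$ in $\cQ(\Delta_k,\delta_k)$ with the missing residue at $\rho$. By \eqref{eq:small}, adding $b_k$ removes the defect $\rho$ and changes no other residue in $K_\ell$. When no defects are left in $K_\ell$, we allow the stage to end with one \emph{additional block} for which $Q_k$ is entire. By \eqref{eq:small}, it creates no defect in $K_\ell$.

Now set $c:=c_0+\sum_kb_k$. Then
\[ |c(p)|\le1-p^{\nu-1}+\sum_k2^{-k}p^{\nu-1}\le1. \]
The identity $D_c=D_{c_0}+\sum_kD_{b_k}$ holds in $\sigma>1$. By \eqref{eq:small}, the terms from the stages after the $\ell$th are analytic on $K_\ell$, and their sum converges uniformly there. Hence this identity continues $D_c(s)$ meromorphically to $\C_{1/2}$, with simple poles and residue $-m_\cT(s)$ at every point $s$.

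Let $\chi$ be assigned to $c$ by Lemma~\ref{lem:round}, and extend it completely multiplicatively. For $y\ge1$ we have
\begin{equation}\label{eq:logder}
-\frac{(\zeta_\chi/P_y\zeta_\chi)'(s)}{(\zeta_\chi/P_y\zeta_\chi)(s)}=D_c^y(s)+D_{\chi-c}^y(s)+\sum_{p>y}\sum_{j\ge2}\chi(p)^j(\log p)p^{-js},
\end{equation}
and the last two terms are analytic in $\C_{1/2}$. In a simply connected domain, a meromorphic function with simple poles and integer residues is a logarithmic derivative (see \cite[Lem.~5.2]{Se}). We conclude that $\sigma(\chi)\le1/2$ and $Z(\zeta_\chi)=\cT$.

\subsection{The case of Theorem~\ref{thm:dens} and Theorem~\ref{thm:pole}}
We assume \eqref{eq:one} and use no additional blocks. Our aim is to show that $c$ is regular. Fix $\sigma_0$ in $(1/2,1)$. We call a subset of $\{1/2<\sigma\le1\}$ \emph{negligible} if the positive integers $n$ for which it has a point with $\sigma\ge\sigma_1$ and $n\le t\le n+1$ form a set of density zero.

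We claim that the set of all defects removed during the construction is negligible. The only pole of $Q_k$ is the $k$th of these defects. It follows by induction that each of them is a point of $\cT$, a pole of $D_{c_0}$, or a pole of one of the functions $D_{b_k}-Q_k$. The set $\cT$ is negligible by \eqref{eq:one} and \eqref{eq:ingham}. The poles of $D_{c_0}$, and those of any single $D_{b_k}-Q_k$, form a negligible set by \eqref{eq:regular}. Let $k_0$ be so large that
\[ 2^{-k_0}<\sigma_1-1/2=\sigma_0-\sigma_1. \]
For $k>k_0$, the function $D_{b_k}-Q_k$ can have a pole with $\sigma\ge\sigma_1$ and $n\le t\le n+1$ only if $n$ is in $E_k$. Since thinness is a bound for all $T$, the union $E^*:=\bigcup_{k>k_0}E_k$ is $2^{-k_0}$-thin. The claim follows because $k_0$ may be taken arbitrarily large.

By \eqref{eq:window}, a window $\Delta_k$ with $k>k_0$ can meet the rectangle $\sigma_0\le\sigma\le2$, $n\le t\le n+1$ only if the corresponding defect satisfies $\beta>\sigma_1$ and $|\gamma-n|\le2$. By the claim, the $n\ge1$ for which this happens for some $k>k_0$ have density zero. For all other $n\ge1$ outside $E^*$, Lemma~\ref{lem:block} gives $\|D_{b_k}\|_{\sigma_0,n}\le2\eps_k$ for every $k>k_0$. With $c^*:=\sum_{k>k_0}b_k$, we thus have
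\[ \overline d\big(\{n\ge1:\ \|D_{c^*}\|_{\sigma_0,n}>2^{1-k_0}\}\big)\le2^{-k_0}. \]
Since $|c^*(p)|\le2^{-k_0}$, the mean square of $\|D_{c^*}-D_{c^*}^y\|_{\sigma_0,n}$ over $|n|\le T$ is $O(4^{-k_0})$ for $T\ge y$, by \eqref{eq:mv}. Consequently, if $\eta>2^{2-k_0}$, then
\[ \overline d\big(\{n\ge1:\ \|D_{c^*}^y\|_{\sigma_0,n}>\eta\}\big)\ll_{\sigma_0}2^{-k_0}+4^{-k_0}\eta^{-2}, \]
uniformly in $y$. The sequence $c-c^*$ is a finite sum of regular sequences. Letting first $y$ and then $k_0$ tend to infinity, we see that $c$ is regular.

By Lemma~\ref{lem:round}(iii), it follows that \eqref{eq:regular} holds with the whole right-hand side of \eqref{eq:logder} in place of $D_c^y$. In $\sigma\ge2$, the function $\log(\zeta_\chi/P_y\zeta_\chi)$ tends uniformly to $0$. Integrating horizontally from the line $\sigma=2$, and noting that the ordinates of $K+i\tau$ meet a bounded number of intervals $[n,n+1]$, we arrive at \eqref{eq:dens}.

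It remains to deduce (i)--(iii) of Theorem~\ref{thm:dens} from \eqref{eq:dens}. Let $\zeta_\omega(s)$ be the random Euler product. By the Kronecker--Weyl theorem, $P_y\zeta_\chi(s+i\tau)$ converges in law to $P_y\zeta_\omega(s)$ for each $y$. Almost surely, $P_y\zeta_\omega\to\zeta_\omega$ locally uniformly in $\C_{1/2}$. The spherical distance between $z$ and $w$ is $O(|z/w-1|)$, so \eqref{eq:dens} and the standard theorem on interchanging such limits \cite[Thm.~3.2]{Bi} give (i).

Bagchi's support theorem (see \cite[Ch.~6]{La}) states that the event $\max_K|\zeta_\omega-f|<\eps$ has positive probability for all $f$ in $H^*(\Omega)$, compact $K\subset\Omega$, and $\eps>0$. This inequality defines an open set of meromorphic functions, so (i) implies (ii).

Finally, let $K\subset\Omega$ be a small closed disc centred at a zero or a pole of $\zeta_\chi(s)$. If $\eps$ is small, then Rouch\'e's theorem, applied to $\zeta_\chi$ or $1/\zeta_\chi$, shows that $K+i\tau$ contains a zero or a pole for every $\tau$ in the set \eqref{eq:rec}. Such $\tau$ have density zero, which proves (iii). In Theorem~\ref{thm:pole}, the function vanishes at $\nu$, so both theorems are proved. \qed

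\subsection{The case of Theorem~\ref{thm:main}}\label{sec:mainproof}
We now assume \eqref{eq:gap}. We first specify compact sets, called \emph{pieces}, on which $\zeta_\chi(s)$ is to be controlled. Each piece carries an analytic function $g$, its \emph{target}, and a positive \emph{tolerance}.

Let $g_1,g_2,\dots$ be a sequence in which every polynomial with coefficients in $\mathbb Q+i\mathbb Q$ occurs infinitely often, and put
\[ S_j:=\Big\{s:\ \frac12+\frac1{j+4}\le\sigma\le1-\frac1{j+4},\ |t|\le j\Big\},\qquad N_j:=\mathbb N\cap G_\cZ(S_j). \]
If $\tau$ is in $G_\cZ(S_{j+1})$, then $\lceil\tau\rceil$ is in $N_j$, so $N_j$ has positive lower density. Let $B_j$ be given by Lemma~\ref{lem:select}. For $n$ in $B_j$, the rectangle $S_j+in$ is a piece, with target $g_j(s-in)$ and tolerance $1/j$.

The union of these rectangles is closed and misses $\cZ$. For each $\rho$ in $\cZ$ with $\gamma>2$ and $\beta>1/2+1/\gamma$, we can therefore choose a point $w_\rho$ in $\Omega\setminus\cZ$, outside the rectangles, with $|w_\rho-\rho|<1/\gamma$. These points are the remaining pieces, with target $0$ and tolerance $1/2$.

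Distinct pieces are disjoint, and all lie in $t>1$. Since $\cZ$ is locally finite in $\C_{1/2}$, only finitely many pieces meet any half-plane $t\le T$. The ordinates of consecutive rectangles are separated by gaps, so we can choose the numbers $R_\ell$ such that the lines $t=R_\ell$ meet no piece. We then take $\eta_\ell$ so small that $K_\ell$ contains all pieces below the line $t=R_\ell$, and $\theta_\ell$ no larger than any of their tolerances. Let $X_\ell$ be the union of the pieces in $R_{\ell-1}<t<R_\ell$.

We now describe the additional block of stage $\ell$. Let $c'$ be the sum obtained after the defects in $K_\ell$ have been removed. By Lemma~\ref{lem:round}(ii) and integration from the line $\sigma=2$, there is a power $x_\ell$ of $2$, larger than those of the earlier stages, such that the analytic continuation of
\begin{equation}\label{eq:tail}
\sum_{p>x_\ell}\Big((\chi(p)-c(p))p^{-s}+\sum_{j\ge2}\frac{\chi(p)^j}{j}p^{-js}\Big)
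\end{equation}
has modulus at most $\theta_\ell/2$ on $K_\ell$, whatever the final sequence $c$ may be. From now on, Lemma~\ref{lem:block} is applied only with $x\ge x_\ell$. Then $c(p)=c'(p)$ for $p\le x_\ell$, and by Lemma~\ref{lem:round}(i) the values $\chi(p)$ for $p\le x_\ell$ are already determined. So is the function
\[ f_\ell(s):=P_{x_\ell}\zeta_\chi(s)\exp\Big(\sum_{p>x_\ell}c'(p)p^{-s}\Big). \]
It is meromorphic in $\C_{1/2}$, and its zeros and poles in $K_\ell$ are given by $\cZ$. Hence it has an analytic logarithm near each piece of $X_\ell$. We put $h:=g-\log f_\ell$ there, where $g$ is the target of the piece.

Let $k$ be the next index, and choose $\alpha_k<1$ so that the window $\Delta_k:=\{\sigma<\alpha_k,\ R_{\ell-1}<t<R_\ell\}$ contains $X_\ell$. This window is disjoint from $K_{\ell-1}$. Take $\delta_k$ from Lemma~\ref{lem:block}, take $F$ from Lemma~\ref{lem:arak}(ii) with $X=X_\ell$, $\delta=\delta_k$, and $\eps=\eps_k$, and let $b_k$ be the block corresponding to $Q_k:=-F'$. This completes the construction.

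For any block $b$ such that $D_b$ is analytic on $K_\ell$, the continuation of $\sum b(p)p^{-s}$ to $K_\ell$ is
\[ L_b(s):=\sum_pb(p)p^{-2-it}+\int_\sigma^2D_b(u+it)\,du. \]
By \eqref{eq:small}, the additional block satisfies $|L_{b_k}(s)-F(s)+F(2+it)|\le3\eps_k$ on $K_\ell$, and hence $|L_{b_k}-h|\le5\eps_k$ on $X_\ell$. Likewise, $|L_{b_{k'}}|\le4\eps_{k'}$ on $K_\ell$ for all $k'>k$. Now $\zeta_\chi/f_\ell$ is the exponential of the sum of \eqref{eq:tail} and $\sum_{k'\ge k}L_{b_{k'}}$, and $\sum_{k'\ge k}\eps_{k'}\le\theta_\ell/20$. On each piece of $X_\ell$, a suitable branch of the logarithm therefore satisfies
\begin{equation}\label{eq:target}
|\log\zeta_\chi(s)-g(s)|\le\theta_\ell/2+\theta_\ell/4<\theta_\ell.
\end{equation}
Thus every target is met within its tolerance.

To prove universality, let $f$ be in $H^*(\Omega)$, and write $f=e^\phi$ with $\phi$ analytic in $\Omega$. Let $K\subset S_m$ and $\eps>0$. By Runge's theorem, there is a $j>\max(m,1/\eps)$ with $|g_j-\phi|<\eps$ on $S_{m+1}$. Choose $v_0$ in $(0,1)$ so that $|\phi(s+iv)-\phi(s)|<\eps$ for $s$ in $S_m$ and $0\le v\le v_0$. By \eqref{eq:target},
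\[ \Big|\frac{\zeta_\chi(s+i\tau)}{f(s)}-1\Big|\le e^{3\eps}-1,\qquad s\in K,\quad\tau\in B_j+[0,v_0]. \]
The set $B_j+[0,v_0]$ has positive lower density and $\eps$ is arbitrary, so $\zeta_\chi(s)$ is universal.

Suppose finally that $\cZ$ contains a point $\rho_0$. Let $h$ be whichever of $\zeta_\chi$ and $1/\zeta_\chi$ vanishes at $\rho_0$, and let $K\subset\Omega$ be a closed disc centred at $\rho_0$ on which $|h|<1/4$. The sets \eqref{eq:rec} are the same for $\zeta_\chi$ and $1/\zeta_\chi$. If $\zeta_\chi(s)$ were not wandering, there would be $\tau_n\to\infty$ with $h(s+i\tau_n)\to h(s)$ uniformly on $K$. Hurwitz's theorem would then give points $\rho_n$ of $\cZ$ with $\rho_n-i\tau_n\to\rho_0$. For large $n$, the point $w_{\rho_n}$ is defined and lies in $K+i\tau_n$, whence $|h(w_{\rho_n})|<1/2$. But \eqref{eq:target} gives $|h(w_{\rho_n})|>e^{-1/2}>1/2$. This contradiction completes the proof of Theorem~\ref{thm:main}. \qed

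\section{Proof of Theorem~\ref{thm:ms}}\label{sec:ms}

The obstruction is that zeros in arithmetic progression reinforce each other in the explicit formula. Let $k_0$ be so large that $2\le T^\kappa\le T/8$ for $T\ge4^{k_0}$, and put
\[ \cZ:=\{\beta+i(T+j):\ T=4^k,\ k\ge k_0,\ j\in\mathbb Z,\ |j|\le T^\kappa\}. \]
Then $N_\cZ(1/2,T)=O(T^\kappa)$. Assume that $Z(\zeta_\chi)=\cZ$ and that \eqref{eq:ms} holds. Choose $\vartheta$ and $u$ with
\begin{equation}\label{eq:param}
\frac{1-\beta}\beta<\vartheta<\kappa,\qquad\frac12<u<\frac{\beta(1+\vartheta)}2;
\end{equation}
this is possible because $\beta(1+\vartheta)>1$, and we have $u<\beta$. For large $T=4^k$, set $M:=T^\vartheta$, and pick $x\asymp T^{1/\beta}$ with $\log x$ in $2\pi\mathbb Z$. We integrate $\Phi(s)\zeta_\chi'(s)/\zeta_\chi(s)$, where
\[ \Phi(s):=x^{s-iT}\exp\big((s-\beta-iT)^2/M^2\big), \]
around the rectangle $u\le\sigma\le2$, $|t-T|\le2T^\kappa$. Since $x^{ij}=1$ for every integer $j$, the sum of the residues is
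\[ x^\beta\sum_{|j|\le T^\kappa}e^{-j^2/M^2}\gg T^{1+\vartheta}. \]

There is an $r>0$, independent of $T$, such that $u-r>1/2$ and $\log|\zeta_\chi|$ is harmonic in the disc of radius $r$ about each point $s$ of the contour. Hence $|\zeta_\chi'(s)/\zeta_\chi(s)|^2$ is bounded by a constant times the integral of $(\log|\zeta_\chi|)^2$ over that disc. By \eqref{eq:ms}, the function $\zeta_\chi'/\zeta_\chi$ is $O(T^{1/2})$ on the horizontal sides, and the integral of its squared modulus over the left side is $O(T)$. We also have $\Phi(s)\ll x^\sigma e^{-(t-T)^2/M^2}$. As $\vartheta<\kappa$, the horizontal sides contribute $O(1)$, and the right side may be extended to the whole line $\sigma=2$ with an error $O(1)$. The left side contributes $O(x^u(MT)^{1/2})$ by the Cauchy--Schwarz inequality. On the line $\sigma=2$, termwise integration of the Dirichlet series gives
\begin{align*}
\Big|\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}\Phi(s)\frac{\zeta_\chi'(s)}{\zeta_\chi(s)}ds\Big|
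&\le\frac M{2\sqrt\pi}\sum_{n\ge2}\Lambda(n)\Big(\frac xn\Big)^\beta\exp\Big(-\frac{M^2}4\Big(\log\frac xn\Big)^2\Big)\\
&\ll x\log x,
\end{align*}
where we used only that $\Lambda(n)\le\log n$ and $M\le x$. Altogether,
\[ T^{1+\vartheta}\ll T^{1/\beta}\log T+T^{u/\beta+(1+\vartheta)/2}. \]
By \eqref{eq:param}, both exponents on the right are smaller than $1+\vartheta$, which is a contradiction for large $T$. \qed

\begin{thebibliography}{99}

\bibitem{An} J. Andersson, \emph{Mittag-Leffler type theorems for Helson zeta-functions}, arXiv:2408.15713.

\bibitem{Ba} B. Bagchi, \emph{A joint universality theorem for Dirichlet $L$-functions}, Math. Z. \textbf{181} (1982), 319--334.

\bibitem{BG} F. Bayart and S. Grivaux, \emph{Frequently hypercyclic operators}, Trans. Amer. Math. Soc. \textbf{358} (2006), 5083--5117.

\bibitem{Bi} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, New York, 1999.

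\bibitem{Bo} I. Bochkov, \emph{Helson zeta functions for characters with finitely many values}, arXiv:2207.08659.

\bibitem{BR} I. Bochkov and R. Romanov, \emph{On zeroes and poles of Helson zeta functions}, J. Funct. Anal. \textbf{282} (2022), 109398; arXiv:2106.15949.

\bibitem{DMV} H. G. Diamond, H. L. Montgomery, and U. M. A. Vorhauer, \emph{Beurling primes with large oscillation}, Math. Ann. \textbf{334} (2006), 1--36.

\bibitem{Ga} D. Gaier, \emph{Lectures on Complex Approximation}, Birkh\"auser, Boston, 1987.

\bibitem{He} H. Helson, \emph{Compact groups and Dirichlet series}, Ark. Mat. \textbf{8} (1969), 139--143.

\bibitem{Ho} G. Hoheisel, \emph{Primzahlprobleme in der Analysis}, Sitzungsber. Preuss. Akad. Wiss. (1930), 580--588.

\bibitem{La} A. Laurin\v{c}ikas, \emph{Limit Theorems for the Riemann Zeta-Function}, Kluwer, Dordrecht, 1996.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

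\bibitem{Se} K. Seip, \emph{Universality and distribution of zeros and poles of some zeta functions}, J. Anal. Math. \textbf{141} (2020), 331--381; arXiv:1812.11729.

\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\bibitem{Vo} S. M. Voronin, \emph{Theorem on the ``universality'' of the Riemann zeta-function}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{39} (1975), 475--486.

\end{thebibliography}

\end{document}
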